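\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\vs}{\varsigma}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of pathwise regularization for the mSHE]{A short proof of pathwise regularization for the heat equation with multiplicative spatial noise}
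\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catellier and Harang showed that the heat equation with multiplicative spatial noise and a distributional coefficient is well posed after perturbation by a path whose averaged field is sufficiently regular. We give a short proof of their theorem. The Volterra integral is obtained from an ordinary Young integral by dominated convergence. The equation is then solved by one contraction in a space of parabolically Lipschitz functions, on which composition operators grow linearly. The proof covers the whole range of parameters, includes global existence, and uses two derivatives of the averaged field instead of three.
\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

We consider the multiplicative stochastic heat equation (mSHE) perturbed by a measurable path $\omega:[0,T]\to\RR$,
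\begin{equation}\label{eq:mSHE}
\partial_t u=\Delta u+g(u)\xi+\dot\omega_t,\qquad u_0\in\cC^\beta .
\end{equation}
The space variable lies in $\RR^d$ or $\TT^d$, and $\xi\in\cC^{-\vartheta}$ is a fixed realization of a spatial noise. Catellier and Harang \cite{CH} discovered that \eqref{eq:mSHE} can be well posed when $g$ is only a distribution. What matters is the regularity of the averaged field
\[
A_t(z):=T^\omega_t g(z)=\int_0^t g(z+\omega_r)\dd r,\qquad z\in\RR,
\]
which is defined in the sense of distributions and can be much smoother than $g$ when $\omega$ is irregular. The purpose of this article is to give a short and self-contained proof of their main result, \cite[Thm.~2]{CH}. All references to \cite{CH} are to its arXiv version of January 2021.

\subsection{Methodology}

Write $A_{s,t}=A_t-A_s$. In terms of $\theta=u-\omega$, the mild form of \eqref{eq:mSHE} is
\begin{equation}\label{eq:theta}
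\theta_t=P_tu_0+\Theta(\theta)_t,\qquad
\Theta(y)_t:=\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}P_{t-u}\big(\xi\,A_{u,v}(y_u)\big),
\end{equation}
where $P$ is the heat semigroup and $\cP$ runs over the partitions of $[0,t]$. The proof rests on two observations.

\begin{itemize}
\item[(i)] \emph{The heat kernel can be kept out of the sewing argument.} The ordinary Young integral $Z_t=\int_0^tA_{\dd r}(y_r)$ exists by Young's classical argument, in spite of the singularity of $y$ at time zero, if intervals are measured with a clock $t^q$. Dominated convergence then gives
\[
\Theta(y)_t=P_t(\xi Z_t)-\int_0^t\Delta P_{t-r}\big(\xi(Z_t-Z_r)\big)\dd r .
\]
The right-hand side is linear in $Z$, and it is estimated by computing one scalar integral.

\item[(ii)] \emph{The contraction can be run in a norm made of first differences.} The space in which the theorem is stated measures the $\cC^\beta$ norm of a time increment. This is a second difference, and estimating it for a composition $f\circ\theta$ produces a quadratic term. However, the hypotheses imply that at positive times $\theta$ is Lipschitz in space and $\frac12$-H\"older in time. In the corresponding norm, $f\circ\theta$ is bounded linearly in $\theta$. This lets us solve the equation on all of $[0,T]$ at once. The regularity claimed in the theorem is recovered afterwards from (i).
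\end{itemize}

Compared with \cite{CH}, this removes the Volterra sewing lemma, the estimates on rectangular increments of the heat semigroup, the second sewing argument for the stability of the integral, the Fr\'echet derivative of the lifted field, and the gluing of local solutions. The only facts we quote are textbook properties of Besov spaces, listed in Appendix~\ref{app}.

\subsection{Overview of related literature}

Averaged fields and non-linear Young integrals were introduced in this context by Catellier and Gubinelli \cite{CG}. We know of no proof of the theorem below other than that of \cite{CH}. Later work of Bechtold and Harang \cite{BH} concerns a different equation, driven by cylindrical Brownian motion.

The work closest to ours in method is that of Gubinelli, Lejay and Tindel \cite{GLT}, extended to non-linear drivers by Galeati \cite[Sec.~7]{Gal}. The idea of applying a linear convolution map to an ordinary Young integral comes from \cite{GLT}, and Lemma~\ref{lem:K} is a version of their Theorem~1. They construct that map through dyadic sums, require extra regularity of the initial datum, and solve their example with a composition operator up to an explosion time. For finite-dimensional Young drivers, global solutions were obtained by Deya, Gubinelli and Tindel \cite{DGT}. Addona, Lorenzi and Tessitore \cite{ALT} treat rough initial data with a sewing map adapted to the semigroup.

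Several other devices are borrowed. The formula in (i) is the integration by parts by which Pronk and Veraar \cite{PV} define pathwise mild solutions. The deletion of partition points is due to Young \cite{Young}. Power time changes for singular H\"older paths appear in Bellingeri, Friz and Gerencs\'er \cite[Prop.~2.4]{BFG}. Our paths lie at the endpoint excluded there, so we apply the time change to the error of the Riemann sums and not to the path. Using one exponential weight for invariance and another for contraction follows Nualart and R\u{a}\c{s}canu \cite{NR}. Finally, it is folklore that first order parabolic norms give linear bounds when the noise has parabolic regularity above $-1$. See \cite{CFW} for the harder regime below $-1$.

\subsection{Main results}

Throughout the article we fix $\gamma\in(\frac12,1]$ and
\begin{equation}\label{eq:par}
0<\vartheta<1,\qquad \vartheta<\beta<2-\vartheta,\qquad \rho:=\frac{\beta+\vartheta}2,\qquad 1-\gamma<\gamma-\rho,
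\end{equation}
as well as $\xi\in\cC^{-\vartheta}$ and $u_0\in\cC^\beta$. For a Banach space $E$, $\vs\in(0,1)$ and $\tau\in(0,T]$, let $\scC^\vs_\tau E$ be the space of paths $y:[0,\tau]\to E$ with
\[
\|y\|_{\scC^\vs_\tau E}:=\sup_{t\le\tau}\|y_t\|_E+\sup_{0<s<t\le\tau}\Big(\frac{s}{t-s}\Big)^{\vs}\|y_t-y_s\|_E<\infty .
\]
This norm is equivalent to the one in \cite[Def.~6]{CH}, and we use the notion of solution of \cite[Def.~1]{CH}.

\begin{defn}\label{def:sol}
Let $1-\gamma<\vs<\gamma-\rho$. We call $u=\omega+\theta$ a solution of \eqref{eq:mSHE} on $[0,\tau]$ if $\theta\in\scC^\vs_\tau\cC^\beta$ and \eqref{eq:theta} holds for every $t\in[0,\tau]$, the limit being taken in $\cC^\beta$. We also refer to $\theta$ as the solution.
\end{defn}

\begin{thm}\label{thm:main}
Assume \eqref{eq:par}. Let $\omega$ be measurable and let $g\in\mathcal S'(\RR)$. Suppose that $T^\omega g\in\cC^\gamma_T\cC^\kappa(w)$ for an admissible weight $w$ and some $\kappa>2$.
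\begin{itemize}
\item[\rm(i)] For every $\tau\in(0,T]$ and $\vs\in(1-\gamma,\gamma-\rho)$, there is at most one solution $\theta\in\scC^\vs_\tau\cC^\beta$.
\item[\rm(ii)] For some $\tau\in(0,T]$ there is a solution $\theta$ that belongs to $\scC^\vs_\tau\cC^\beta$ for all these $\vs$. Moreover, $\theta-Pu_0\in\cC^{\gamma-\rho}_\tau\cC^\beta$.
\item[\rm(iii)] If $1/w$ is bounded, and in particular if $w\simeq1$, one can take $\tau=T$.
\end{itemize}
\end{thm}

The case $\kappa\ge3$ is \cite[Thm.~2]{CH}. The same estimates give the stability result \cite[Cor.~3]{CH}.

\begin{cor}\label{cor:stab}
In the setting of Theorem~\ref{thm:main}, let $\theta$ be a solution on $[0,\tau]$, and suppose that $T^\omega g_n\to T^\omega g$ in $\cC^\gamma_T\cC^\kappa(w)$. Then, for large $n$, the equation with coefficient $g_n$ has a solution $\theta^n$ on $[0,\tau]$, and $\theta^n-\theta\to0$ in $\cC^{\gamma-\rho}_\tau\cC^\beta$. In particular, $\theta^n\to\theta$ in $\scC^\vs_\tau\cC^\beta$ for all $\vs\in(1-\gamma,\gamma-\rho)$.
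\end{cor}

\begin{rem}
The global statement in \cite[Thm.~2]{CH} is worded for a bounded weight. The intended hypothesis, used in its proof and in \cite[Thm.~23]{CH}, is $w\simeq1$. An upper bound on $w$ alone does not suffice. Indeed, take $\omega=0$, $\xi=1$, $g(z)=z^2$, $w(z)=(1+z^2)^{-1}$ and $u_0=2/T$. The unique solution is then $\theta_t=(T/2-t)^{-1}$, which explodes.
\end{rem}

\begin{rem}
Our proof also fills in two points of the original argument. The composition estimate \cite[Prop.~19]{CH} is stated only for $\beta<1$, whereas \eqref{eq:par} allows $\beta\ge1$. In addition, the proof of global existence in \cite{CH} uses that estimate in the form $\sup_{y\in\cC^\beta}\|A_{s,t}(y)\|_{\cC^\beta}\lesssim|t-s|^\gamma$ when $w\simeq1$. This fails for $\omega=0$ and $g=\sin$, since the $\cC^\beta$ norm of $x\mapsto\sin(n\sin x)$ is of order $n^\beta$. The linear bound \eqref{eq:Z1} below takes its place.
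\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec:int} constructs the integral. Section~\ref{sec:fields} introduces the parabolic Lipschitz space and estimates the action of the averaged field on it. Theorem~\ref{thm:main} and Corollary~\ref{cor:stab} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} comments on the scope of the argument.

\subsection{Notation}

We write $\cC^\nu=B^\nu_{\infty,\infty}$, on $\RR^d$ or on $\TT^d$. The proof is the same in both cases. For $\nu\in(0,1]$ we set $|f|_\nu=\sup_{x\ne x'}|f(x)-f(x')|/|x-x'|^\nu$, and for $\nu\in(0,1)$ we use the norm $\|f\|_{\cC^\nu}=\|f\|_\infty+|f|_\nu$.

For a path $Z$ we write $Z_{s,t}=Z_t-Z_s$. If $\zeta\in(0,1]$, then $\cC^\zeta_\tau E$ is the space of paths with
\[
[Z]_{\cC^\zeta_\tau E}:=\sup_{0\le s<t\le\tau}\frac{\|Z_{s,t}\|_E}{(t-s)^\zeta}<\infty,
\]
normed by $\|Z_0\|_E+[Z]_{\cC^\zeta_\tau E}$. Constants denoted by $C$ or hidden in $\lesssim$ depend only on $T$, $d$, $\|\xi\|_{\cC^{-\vartheta}}$ and the exponents. In particular, they are uniform in $\tau\le T$.

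By \eqref{eq:par} we have $\vartheta<\rho<\min\{\beta,2\gamma-1\}$, and so also $\rho<\gamma$. We fix an exponent $\alpha$ with $\vartheta<\alpha<\min\{\beta,2\gamma-1\}$, for instance $\alpha=\rho$. Then $\alpha<1$, and
\begin{equation}\label{eq:alpha}
\vs_0:=\frac{1-\alpha}2>1-\gamma,\qquad \eta:=\frac{1+\alpha}2<\gamma .
\end{equation}

\section{The Young--Volterra integral}\label{sec:int}

\subsection{Young integration with a singularity at the origin}

The next lemma concerns a path $a$ whose values are themselves paths. We write $a_{u,v}(r)$ for the value of $a_v-a_u$ at time $r$. The example to keep in mind is $a_{u,v}(r)=A_{u,v}(y_r)$.

\begin{lem}\label{lem:young}
Let $1-\gamma<\vs<1$, and let $a:[0,\tau]\to\scC^\vs_\tau E$ satisfy $\|a_{u,v}\|_{\scC^\vs_\tau E}\le N(v-u)^\gamma$ for all $u<v$. For a partition $\cP$ of an interval $[s,t]\subset[0,\tau]$, put $S(\cP)=\sum_{[u,v]\in\cP}a_{u,v}(u)$. There is a path $Z$ in $E$ with $Z_0=0$ such that, for all $s<t$,
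\[
\|S(\cP)\|_E\lesssim N(t-s)^\gamma,\qquad \lim_{|\cP|\to0}S(\cP)=Z_{s,t}.
\]
In particular, $[Z]_{\cC^\gamma_\tau E}\lesssim N$, and $Z$ is linear in $a$.
\end{lem}

\begin{proof}
Let $p=\gamma+\vs>1$, $q=\gamma/p<1$ and $h(s,t)=t^q-s^q$. By concavity,
\[
q(t-s)t^{q-1}\le h(s,t)\le(t-s)^q .
\]
Deleting from a partition a point $m$ with neighbours $u<m<v$ changes the sum by $a_{m,v}(u)-a_{m,v}(m)$. Since $\min\{1,\frac{m-u}u\}\le2\frac{v-u}v$, also for $u=0$, this change has norm at most
\[
2N(v-m)^\gamma\min\Big\{1,\frac{m-u}{u}\Big\}^{\vs}\le4N(v-u)^{p}v^{-\vs}\lesssim Nh(u,v)^p .
\]
If a partition of $[s,t]$ has $n$ interior points, then by additivity of $h$ one of them has neighbours with $h(u,v)\le2h(s,t)/n$. Deleting such points one after another gives
\begin{equation}\label{eq:max}
\|S(\cP)-a_{s,t}(s)\|_E\lesssim Nh(s,t)^p\sum_{n\ge1}(2/n)^p\lesssim Nh(s,t)^p .
\end{equation}
The bound on $S(\cP)$ follows, because $h(s,t)^p\le(t-s)^\gamma$. If $\cP'$ refines $\cP$, we apply \eqref{eq:max} on each interval of $\cP$ and obtain
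\[
\|S(\cP')-S(\cP)\|_E\lesssim Nh(s,t)\,|\cP|^{q(p-1)} .
\]
Any two partitions have a common refinement, so the limit exists. It is additive over adjacent intervals, and is therefore the increment of a path $Z$.
\end{proof}

\subsection{Convolution with the heat kernel}

For a H\"older path $Z$ in $\cC^\alpha$ with $Z_0=0$, define
\begin{equation}\label{eq:K}
(KZ)_t:=P_t(\xi Z_t)-\int_0^t\Delta P_{t-r}(\xi Z_{r,t})\dd r .
\end{equation}
Note that $(KZ)_t$ depends only on the restriction of $Z$ to $[0,t]$, and that $(KZ)_0=0$. Since $\alpha>\vartheta$, the estimates \eqref{eq:prod} and \eqref{eq:heat} give, for $\nu\ge-\vartheta$ and $0<r\le T$,
\begin{equation}\label{eq:smooth}
\|P_r(\xi f)\|_{\cC^\nu}+r\|\Delta P_r(\xi f)\|_{\cC^\nu}\lesssim r^{-\frac{\nu+\vartheta}2}\|f\|_{\cC^\alpha}.
\end{equation}

\begin{lem}\label{lem:K}
Let $0<\sigma:=\frac{\nu+\vartheta}2<\zeta\le1$, and let $Z\in\cC^\zeta_\tau\cC^\alpha$ with $Z_0=0$. Then the integral in \eqref{eq:K} converges absolutely in $\cC^\nu$, and
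\[
[KZ]_{\cC^{\zeta-\sigma}_\tau\cC^\nu}\lesssim[Z]_{\cC^\zeta_\tau\cC^\alpha}.
\]
\end{lem}

\begin{proof}
We may assume that $[Z]_{\cC^\zeta_\tau\cC^\alpha}=1$. By \eqref{eq:smooth} the integrand is $O((t-r)^{\zeta-\sigma-1})$, which is integrable. Extend $Z$ by zero to negative times. Since $P_t=P_\tau-\int_t^\tau\Delta P_r\dd r$, we have
\[
(KZ)_t=P_\tau(\xi Z_t)-\int_0^\tau\Delta P_r(\xi Z_{t-r,t})\dd r,\qquad 0\le t\le\tau .
\]
For $s<t$, the element $Z_{t-r,t}-Z_{s-r,s}=Z_{s,t}-Z_{s-r,t-r}$ has $\cC^\alpha$ norm at most $2\min\{r,t-s\}^\zeta$. Hence
\[
\|(KZ)_{s,t}\|_{\cC^\nu}\lesssim\tau^{-\sigma}(t-s)^\zeta+\int_0^\infty r^{-1-\sigma}\min\{r,t-s\}^\zeta\dd r\lesssim(t-s)^{\zeta-\sigma}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:volterra}
Let $a$ and $Z$ be as in Lemma~\ref{lem:young}, with $E=\cC^\alpha$. For $t\in(0,\tau]$ and partitions $\cP$ of $[0,t]$,
\[
\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}P_{t-u}\big(\xi\,a_{u,v}(u)\big)=(KZ)_t\qquad\text{in }\cC^\beta .
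\]
\end{prop}

\begin{proof}
For $r\in(0,t)$, let $r'$ be the first point of $\cP$ strictly after $r$, and let $\cP_r$ be the restriction of $\cP$ to $[r',t]$. If $r'=t$, we set $S(\cP_r)=0$. Inserting $P_{t-u}=P_t-\int_0^u\Delta P_{t-r}\dd r$ turns the sum into
\[
P_t\big(\xi S(\cP)\big)-\int_0^t\Delta P_{t-r}\big(\xi S(\cP_r)\big)\dd r .
\]
By Lemma~\ref{lem:young}, $S(\cP)\to Z_t$ in $\cC^\alpha$. Also $S(\cP_r)\to Z_{r,t}$, because adding the term $a_{r,r'}(r)=O(|\cP|^\gamma)$ to $S(\cP_r)$ gives a Riemann sum over $[r,t]$ of mesh at most $|\cP|$. Finally, $\|S(\cP_r)\|_{\cC^\alpha}\lesssim N(t-r)^\gamma$. By \eqref{eq:smooth}, the integrand is therefore bounded in $\cC^\beta$ by $CN(t-r)^{\gamma-\rho-1}$, and dominated convergence applies.
\end{proof}

\section{Averaged fields acting on parabolic Lipschitz functions}\label{sec:fields}

\subsection{The parabolic Lipschitz space}

\begin{defn}
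Let $\scL_\tau$ be the Banach space of functions $\phi:(t,x)\mapsto\phi_t(x)\in\RR$, with $t\in[0,\tau]$, for which
\[
\|\phi\|_{\scL_\tau}:=\|\phi\|_\infty+\sup_{t\le\tau}|\phi_t|_\alpha+\sup_{0<t\le\tau}t^{\vs_0}|\phi_t|_1+\sup_{0<s<t\le\tau}s^{\vs_0}\frac{\|\phi_{s,t}\|_\infty}{(t-s)^{1/2}}<\infty .
\]
\end{defn}

Elements of this space are regular enough to be integrated, and both terms on the right-hand side of \eqref{eq:theta} will lie in it.

\begin{lem}\label{lem:L}
For $\phi\in\scL_\tau$, and for $Z\in\cC^\eta_\tau\cC^\alpha$ with $Z_0=0$, we have
\begin{itemize}
\item[\rm(i)] $\|\phi\|_{\scC^{\vs_0}_\tau\cC^\alpha}\lesssim\|\phi\|_{\scL_\tau}$,
\item[\rm(ii)] $\|Pu_0\|_{\scL_\tau}\lesssim\|u_0\|_{\cC^\alpha}$,
\item[\rm(iii)] $\|KZ\|_{\scL_\tau}\lesssim[Z]_{\cC^\eta_\tau\cC^\alpha}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\|\phi\|_{\scL_\tau}=1$ and $0<s<t$. Then $\|\phi_{s,t}\|_\infty\le T^{\alpha/2}(\frac{t-s}s)^{\vs_0}$, and
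\[
|\phi_{s,t}(x)-\phi_{s,t}(x')|\le2s^{-\vs_0}\min\big\{(t-s)^{1/2},|x-x'|\big\}\le2\Big(\frac{t-s}s\Big)^{\vs_0}|x-x'|^\alpha .
\]

(ii) Let $\|u_0\|_{\cC^\alpha}=1$. Then $\|P_tu_0\|_{\cC^\alpha}\le1$. By \eqref{eq:gauss} we have $|P_tu_0|_1\lesssim t^{-\vs_0}$ and
\[
\|P_tu_0-P_su_0\|_\infty\le\int_s^t\|\Delta P_ru_0\|_\infty\dd r\lesssim s^{-\vs_0}\int_s^tr^{-1/2}\dd r\le2s^{-\vs_0}(t-s)^{1/2}.
\]

(iii) Let $\delta=\frac{\alpha-\vartheta}2$. Apply Lemma~\ref{lem:K} with $\zeta=\eta$, first for $\nu=1+\delta$ and then for $\nu=\delta$. This bounds $KZ$ in $\cC^{\delta/2}_\tau\cC^{1+\delta}$ and in $\cC^{(1+\delta)/2}_\tau\cC^\delta$. The first bound controls the first three terms of the norm, and the second controls the last.
\end{proof}

\subsection{Composition with the averaged field}

From now on, the field $A$ enters only through the quantities
\[
M_R(A):=\sup_{s<t}\frac{\|A_{s,t}\|_{C^2([-R,R])}}{(t-s)^\gamma},\qquad
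M(A):=\sup_{s<t}\frac{|A_{s,t}(0)|+\|A_{s,t}'\|_{L^\infty(\RR)}}{(t-s)^\gamma},
\]
where the prime denotes $\partial_z$. By \eqref{eq:weight}, the hypothesis of Theorem~\ref{thm:main} implies
\begin{equation}\label{eq:hyp}
M_R(A)<\infty\qquad\text{for every }R>0 .
\end{equation}
If $1/w$ is bounded, it also implies $M(A)<\infty$. In what follows, $A$ is any field satisfying \eqref{eq:hyp}.

\begin{lem}\label{lem:comp}
Let $\|\cdot\|$ be the norm of $\cC^\alpha$ or of $\scL_\tau$. If $f\in C^2(\RR)$ and $\|\phi\|,\|\psi\|\le R$, then
\begin{align*}
\|f\circ\phi\|&\le|f(0)|+\|f'\|_{L^\infty([-R,R])}\|\phi\|,\\
\|f\circ\phi-f\circ\psi\|&\le(1+R)\|f\|_{C^2([-R,R])}\|\phi-\psi\| .
\end{align*}
\end{lem}

\begin{proof}
Both norms are the sum of the supremum norm and of seminorms of the form $\langle\phi\rangle=\sup_{z,z'}k(z,z')|\phi(z)-\phi(z')|$, with $k\ge0$. Every such seminorm satisfies
\[
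\langle f\circ\phi\rangle\le\|f'\|_{L^\infty([-R,R])}\langle\phi\rangle,\qquad
\langle\phi\psi\rangle\le\|\phi\|_\infty\langle\psi\rangle+\langle\phi\rangle\|\psi\|_\infty .
\]
This gives the first inequality, and shows that $\|\phi\psi\|\le\|\phi\|\|\psi\|$. For the second, write $f\circ\phi-f\circ\psi=(\phi-\psi)G$, where $G=\int_0^1f'(\psi+l(\phi-\psi))\dd l$ is defined pointwise. The first inequality, applied to $f'$, gives $\|G\|\le(1+R)\|f\|_{C^2([-R,R])}$.
\end{proof}

\begin{prop}\label{prop:Z}
Let $y\in\scC^\vs_\tau\cC^\alpha$ with $1-\gamma<\vs<1$. Then
\[
Z(y)_t:=\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}A_{u,v}(y_u),\qquad \cP\text{ a partition of }[0,t],
\]
defines a path $Z(y)\in\cC^\gamma_\tau\cC^\alpha$. The limit in \eqref{eq:theta} exists in $\cC^\beta$, and $\Theta(y)=KZ(y)$. This applies in particular to every element of $\scL_\tau$. If $\|\phi\|_{\scL_\tau},\|\psi\|_{\scL_\tau}\le R$ and $0\le s<t\le\tau$, then
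\begin{align}
\|Z(\phi)_{s,t}\|_{\cC^\alpha}&\lesssim M(A)\big(1+\|\phi\|_{\scL_t}\big)(t-s)^\gamma,\label{eq:Z1}\\
\|Z(\phi)_{s,t}-Z(\psi)_{s,t}\|_{\cC^\alpha}&\lesssim(1+R)M_R(A)\|\phi-\psi\|_{\scL_t}(t-s)^\gamma.\label{eq:Z2}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:comp}, the maps $f\mapsto(v-u)^{-\gamma}A_{u,v}\circ f$ are bounded and Lipschitz on each ball of $\cC^\alpha$, uniformly in $u<v$. Hence $a_u(r):=A_u(y_r)$ satisfies the hypothesis of Lemma~\ref{lem:young} with $E=\cC^\alpha$. That lemma and Proposition~\ref{prop:volterra} give the assertions about $y$. They apply to elements of $\scL_\tau$ by Lemma~\ref{lem:L}(i) and \eqref{eq:alpha}.

Next, Lemma~\ref{lem:L}(i) and Lemma~\ref{lem:comp}, now used in $\scL_t$, give
\begin{align*}
\|A_{u,v}\circ\phi\|_{\scC^{\vs_0}_t\cC^\alpha}&\lesssim M(A)\big(1+\|\phi\|_{\scL_t}\big)(v-u)^\gamma,\\
\|A_{u,v}\circ\phi-A_{u,v}\circ\psi\|_{\scC^{\vs_0}_t\cC^\alpha}&\lesssim(1+R)M_R(A)\|\phi-\psi\|_{\scL_t}(v-u)^\gamma .
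\end{align*}
To obtain \eqref{eq:Z1} and \eqref{eq:Z2}, apply Lemma~\ref{lem:young} on $[0,t]$ to $a_u=A_u\circ\phi$ and to $a_u=A_u\circ\phi-A_u\circ\psi$.
\end{proof}

\section{Existence and uniqueness for the mSHE}\label{sec:proof}

For $\lambda\ge1$ we equip $\scL_\tau$ with the equivalent norm
\[
\tn{\phi}_\lambda:=\sup_{0<t\le\tau}e^{-\lambda t}\|\phi\|_{\scL_t}.
\]
The gap between $\eta$ and $\gamma$ in \eqref{eq:alpha} makes $\Theta$ small in this norm when $\lambda$ is large.

\begin{prop}\label{prop:Theta}
If $\|\phi\|_{\scL_\tau},\|\psi\|_{\scL_\tau}\le R$ and $\lambda\ge1$, then
\begin{align}
\tn{\Theta(\phi)}_\lambda&\le C\lambda^{\eta-\gamma}M(A)\big(1+\tn{\phi}_\lambda\big),\label{eq:T1}\\
\tn{\Theta(\phi)-\Theta(\psi)}_\lambda&\le C\lambda^{\eta-\gamma}(1+R)M_R(A)\,\tn{\phi-\psi}_\lambda .\label{eq:T2}
\end{align}
\end{prop}

\begin{proof}
Suppose that $Z_0=0$ and $\|Z_{s,t}\|_{\cC^\alpha}\le Ne^{\lambda t}(t-s)^\gamma$ for all $s<t\le\tau$. Cutting $[s,t]$ at the points $t-k/\lambda$ that lie in it, we get
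\[
\|Z_{s,t}\|_{\cC^\alpha}\le N\min\{t-s,\lambda^{-1}\}^\gamma\sum_{k\ge0}e^{\lambda t-k}\le2N\lambda^{\eta-\gamma}e^{\lambda t}(t-s)^\eta .
\]
Lemma~\ref{lem:L}(iii), applied on each interval $[0,t]$, then yields $\tn{KZ}_\lambda\lesssim\lambda^{\eta-\gamma}N$. Take $Z=Z(\phi)$ and $Z=Z(\phi)-Z(\psi)$, and read off $N$ from \eqref{eq:Z1} and \eqref{eq:Z2}, using $\|\cdot\|_{\scL_t}\le e^{\lambda t}\tn{\cdot}_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Gamma(\phi)=Pu_0+\Theta(\phi)$. By Lemma~\ref{lem:L} and Proposition~\ref{prop:Z}, $\Gamma$ maps $\scL_\tau$ into itself.

\smallskip
\emph{Step 1: the solutions on $[0,\tau]$ are exactly the fixed points of $\Gamma$ in $\scL_\tau$.}
Let $\vs\in(1-\gamma,\gamma-\rho)$, and let $\theta\in\scC^\vs_\tau\cC^\beta\subset\scC^\vs_\tau\cC^\alpha$ be a solution. Proposition~\ref{prop:Z} gives $\theta=Pu_0+KZ(\theta)$ with $Z(\theta)\in\cC^\gamma_\tau\cC^\alpha$. Hence $\theta\in\scL_\tau$ by Lemma~\ref{lem:L}.

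Conversely, let $\theta\in\scL_\tau$ be a fixed point. By Proposition~\ref{prop:Z}, \eqref{eq:theta} holds with convergence in $\cC^\beta$. Lemma~\ref{lem:K} with $\zeta=\gamma$ and $\nu=\beta$ gives
\[
\theta-Pu_0=KZ(\theta)\in\cC^{\gamma-\rho}_\tau\cC^\beta\subset\scC^\vs_\tau\cC^\beta
\]
for every $\vs\in(1-\gamma,\gamma-\rho)$. The path $Pu_0$ belongs to $\scC^\vs_\tau\cC^\beta$ as well. Indeed, by \eqref{eq:heat} it is bounded in $\cC^\beta$ and satisfies $\|P_tu_0-P_su_0\|_{\cC^\beta}\lesssim\min\{1,\frac{t-s}s\}\|u_0\|_{\cC^\beta}$. Thus $\theta$ is a solution with all the regularity claimed in (ii).

\smallskip
\emph{Step 2: uniqueness.}
Let $B$ be a bounded subset of $\scL_\tau$. By \eqref{eq:T2}, for $\mu$ large enough,
\begin{equation}\label{eq:contr}
\tn{\Gamma(\phi)-\Gamma(\psi)}_\mu\le\tfrac12\tn{\phi-\psi}_\mu\qquad\text{for all }\phi,\psi\in B .
\end{equation}
Taking for $B$ a pair of fixed points proves (i).

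\smallskip
\emph{Step 3: global existence when $M(A)<\infty$.}
Let $\tau=T$, and choose $\lambda$ so that $C\lambda^{\eta-\gamma}M(A)\le\frac12$. By \eqref{eq:T1}, $\Gamma$ maps the set
\[
B=\big\{\phi\in\scL_T:\ \tn{\phi}_\lambda\le1+2\|Pu_0\|_{\scL_T}\big\}
\]
into itself. This set is closed and bounded in $\scL_T$. By \eqref{eq:contr} and Banach's theorem, $\Gamma$ has a fixed point in $B$. This proves (iii).

\smallskip
\emph{Step 4: local existence.}
Let $\chi\in C_c^\infty(\RR)$ be equal to $1$ on $\{|z|\le\|u_0\|_\infty+1\}$. The field $\chi A$ satisfies \eqref{eq:hyp} and $M(\chi A)<\infty$, so Step 3 provides a solution $\theta$ for this field on $[0,T]$. By Step 1, $\|\theta_t\|_\infty\le\|u_0\|_\infty+O(t^{\gamma-\rho})$. Hence $\chi(\theta_t)=1$ on some interval $[0,\tau]$, and there $\theta$ solves the original equation. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
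Let $\chi\in C_c^\infty(\RR)$ be equal to $1$ on $\{|z|\le\|\theta\|_\infty+1\}$. In this proof we take $A=\chi T^\omega g$ and $A^n=\chi T^\omega g_n$, and we write $\Gamma^n$ and $Z^n$ for the maps built from $A^n$. Then $\theta=\Gamma(\theta)$ and $M(A^n-A)\to0$, while $M(A^n)$ and $M_R(A^n)$ are bounded in $n$.

Step 3, with $\lambda$ independent of $n$, gives fixed points $\theta^n$ of $\Gamma^n$ that are bounded in $\scL_\tau$. Choose $\mu$ so that \eqref{eq:contr} holds for every $\Gamma^n$ on a bounded set containing $\theta$ and all the $\theta^n$. Since $\Theta$ is linear in the field, \eqref{eq:T1} gives
\[
\tn{\theta^n-\theta}_\mu\le2\,\tn{\Gamma^n(\theta)-\Gamma(\theta)}_\mu\lesssim M(A^n-A)\big(1+\tn{\theta}_\mu\big)\longrightarrow0 .
\]
In particular $\theta^n\to\theta$ uniformly. For large $n$ we therefore have $\chi(\theta^n)=1$ on $[0,\tau]$, and $\theta^n$ solves the equation with coefficient $g_n$. By \eqref{eq:Z2} for $A^n$ and \eqref{eq:Z1} for $A^n-A$, we have $Z^n(\theta^n)\to Z(\theta)$ in $\cC^\gamma_\tau\cC^\alpha$. Lemma~\ref{lem:K} with $\zeta=\gamma$ and $\nu=\beta$ concludes the proof.
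\end{proof}

\section{Conclusion}\label{sec:concl}

All non-linear estimates above take place at the spatial regularity $\alpha<1$. The exponent $\beta$ is reached only through the linear statements of Section~\ref{sec:int}, which is why $\beta\ge1$ needs no separate treatment. The price is some generality. The abstract theory of \cite{CH} applies to fields on any Banach space, whereas Section~\ref{sec:fields} uses that the averaged field acts by pointwise composition.

We have not revisited the probabilistic question of which processes produce regular averaged fields. It is independent of the analysis here and is studied in \cite{CG} and \cite[Sec.~5]{CH}. Any result of that kind can be combined with Theorem~\ref{thm:main}, and it now has to supply only \eqref{eq:hyp}, that is, two spatial derivatives of $T^\omega g$.

\appendix

\section{Standard facts on Besov spaces and the heat kernel}\label{app}

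\subsection{H\"older spaces and weights}

We have $\cC^\nu\subset\cC^{\nu'}$ for $\nu'\le\nu$, and $\Delta:\cC^{\nu+2}\to\cC^\nu$ is bounded. For non-integer $\nu>0$, $\cC^\nu$ is the classical H\"older space. See \cite[Ch.~2]{BCD}.

A smooth function $w:\RR\to(0,\infty)$ is an admissible weight if $|w^{(k)}|\le c_kw$ for all $k$, and $w(z)\le c\,w(z')(1+|z-z'|)^m$ for some $c,m\ge0$. The norm of $\cC^\kappa(w)$ is equivalent to $\|wf\|_{\cC^\kappa}$, see \cite[Ch.~6]{Tri}. For $\kappa>2$, Leibniz' rule therefore shows that every $f\in\cC^\kappa(w)$ is of class $C^2$, with
\begin{equation}\label{eq:weight}
|f(z)|+|f'(z)|+|f''(z)|\le\frac{c_{w,\kappa}}{w(z)}\|f\|_{\cC^\kappa(w)} .
\end{equation}

\subsection{Products}

For $0<\vartheta<\alpha$, Bony's estimates \cite[Thms.~2.82 and 2.85]{BCD} define the product of $\xi\in\cC^{-\vartheta}$ and $f\in\cC^\alpha$. It does not depend on the choice of exponents, and
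\begin{equation}\label{eq:prod}
\|\xi f\|_{\cC^{-\vartheta}}\lesssim\|\xi\|_{\cC^{-\vartheta}}\|f\|_{\cC^\alpha}.
\end{equation}

\subsection{Heat kernel estimates}

For $\nu'\le\nu$ and $0<r\le T$,
\begin{equation}\label{eq:heat}
\|P_rf\|_{\cC^\nu}+r\|\Delta P_rf\|_{\cC^\nu}\lesssim r^{-\frac{\nu-\nu'}2}\|f\|_{\cC^{\nu'}} .
\end{equation}
The bound on the first term is in \cite[App.~A]{GIP}, see also \cite[Lem.~2.4]{BCD}. The bound on the second follows by replacing $\nu$ with $\nu+2$. Replacing $\nu$ with $\nu+4$ shows that $r\mapsto\Delta P_r$ is norm continuous on $(0,T]$ as a family of operators from $\cC^{\nu'}$ to $\cC^\nu$. Thus $P_t-P_s=\int_s^t\Delta P_r\dd r$ holds in operator norm for $0<s<t$.

Finally, the derivatives of the Gaussian kernel $p_r$ have mean zero. Hence, for $k=1,2$,
\begin{equation}\label{eq:gauss}
\|\nabla^kP_rf\|_\infty\le|f|_\alpha\int_{\RR^d}|\nabla^kp_r(x)|\,|x|^\alpha\dd x\lesssim r^{\frac{\alpha-k}2}|f|_\alpha .
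\end{equation}

\end{document}
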